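\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[top=35mm, bottom=35mm, outer=30mm, inner=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfK}{\mathsf K}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
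\newcommand{\bbZ}{\mathbb Z}

\title{An Elementary Proof of the Existence of Krah's Phantom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Krah's theorem that the blow-up of the plane in $10$ general points carries an exceptional collection of line bundles which has maximal length and is not full. A degree count on a double cover of a cubic curve replaces the cases of the SHGH Conjecture used by Krah, and an induction on filtrations replaces Hochschild cohomology.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{phantom} on a smooth complex projective variety is a nonzero admissible subcategory of its bounded derived category whose Grothendieck group is zero. Krah found the first phantom on a rational surface as the orthogonal complement of the following collection.

\begin{theorem}[{\cite[Thm.~1.1]{Kra}}]\label{thm:main}
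Let $X\to\bbP^2_\bbC$ be the blow-up of $10$ general points, with exceptional curves $E_1,\dots,E_{10}$, and let $H$ be the pullback of the class of a line. Put
\[
D_i\coloneqq -6H+2\sum_{j=1}^{10}E_j-E_i
\qquad\text{and}\qquad
F\coloneqq -19H+6\sum_{j=1}^{10}E_j .
\]
Then the collection
\begin{equation}\label{eq:collection}
\bigl(\mcO_X,\mcO_X(D_1),\dots,\mcO_X(D_{10}),\mcO_X(F),\mcO_X(2F)\bigr)
\end{equation}
in $\sfD^b(X)$ is exceptional, has maximal length, and is not full.
\end{theorem}

The proof in \cite{Kra} has two substantial inputs. Exceptionality amounts to the emptiness of five linear systems of plane curves. Four of them are covered by the computer-assisted verification of the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) Conjecture for multiplicities at most $11$ \cite{DJ}. The fifth, of degree $38$ with ten points of multiplicity $12$, is covered by the main theorem of \cite{CM11}; its emptiness goes back to Gimigliano's thesis, see \cite{CM00}. Non-fullness is deduced from Kuznetsov's theory of heights and normal Hochschild cohomology \cite{Kuz}. Later constructions of phantoms on rational surfaces follow this pattern \cite{KKL,MXY25}, with Dumnicki's diagram-cutting method supplying the vanishing in \cite{MXY26}. Mattoo gave a second proof of non-fullness by computing with the projections of skyscraper sheaves to the orthogonal complement \cite[Prop.~4.2]{Mat}.

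Our proof needs neither input. All five linear systems are treated at once by Proposition~\ref{prop:empty}, whose proof uses only linear algebra and divisors on elliptic curves. The collection is not full because every object it generates has locally free cohomology sheaves (Proposition~\ref{prop:notfull}).

Both steps build on earlier ideas. The degeneration in Section~\ref{sec:curves} is, in coordinates, the first degeneration of Petrakiev \cite[\S\S4--5]{Pet}. Using the semistability of symmetric powers of a rank two bundle on a cubic, his argument yields Proposition~\ref{prop:empty} when the multiplicities are equal and the inequality \eqref{eq:bound} is strict. Each of Krah's five systems gives equality in \eqref{eq:bound}. What we add is an explicit computation on an \'etale double cover, which avoids vector bundles and includes both the case of equality and unequal multiplicities. It is modeled on the classical fact, going back to Atiyah and Oda, that a stable rank two bundle on an elliptic curve splits on such a cover. Degeneration to the normal bundle of a cubic also underlies the recent proof of Nagata's conjecture \cite{OAI,Tev}, but of our five systems Nagata's inequality excludes only the one of degree $6$.

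Lemma~\ref{lem:ringel} is a case of Ringel's process of simplification \cite[\S1.2]{Rin}; we include its proof. Kuznetsov--Liu--Perry \cite{KLP} use the same $\Hom$-vanishing hypothesis to restrict the standard t-structure to the subcategory generated by the collection, on their way to constructing a t-structure on the phantom.

\section{Exceptional Collections}\label{sec:exc}

We work over $\bbC$, and $X$ always denotes the blow-up of $\bbP^2$ in distinct points $p_1,\dots,p_{10}$. A statement holds for \emph{general} points if it holds on a nonempty Zariski open subset of $(\bbP^2)^{10}$.

A sequence $(L_1,\dots,L_s)$ in $\sfD^b(X)$ is an \emph{exceptional collection} if $\Ext^\bullet(L_a,L_a)=\bbC$ for all $a$ and $\Ext^\bullet(L_b,L_a)=0$ for all $a<b$. It is \emph{full} if the triangulated subcategory $\langle L_1,\dots,L_s\rangle$ which it generates equals $\sfD^b(X)$, and it has \emph{maximal length} if it cannot be extended to a longer exceptional collection.

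We use two standard facts. First, an exceptional collection generates an admissible subcategory \cite{Bon}. Its orthogonal complement $\mcA=\langle L_1,\dots,L_s\rangle^\perp$ is then admissible as well, and
\begin{equation}\label{eq:K0}
\sfK_0(X)\cong\sfK_0(\mcA)\oplus\bbZ^s .
\end{equation}
Second, $\sfK_0(X)\cong\bbZ^{13}$, since $\sfK_0(\bbP^2)\cong\bbZ^3$ and blowing up a point adds a summand $\bbZ$ \cite{Orl}. Hence every exceptional collection of length $13$ on $X$ has maximal length.

\section{Plane Curves with Ten Multiple Points}\label{sec:curves}

\begin{proposition}\label{prop:empty}
Let $d>0$ and $m_1,\dots,m_{10}\geq0$ be integers, put $n\coloneqq\lfloor d/3\rfloor$, and assume that
\begin{equation}\label{eq:bound}
2\sum_{i=1}^{10}m_i-6d\geq n .
\end{equation}
If $p_1,\dots,p_{10}$ are general, then no plane curve of degree $d$ has multiplicity at least $m_i$ at $p_i$ for all $i$. Equivalently, $h^0(dH-\sum m_iE_i)=0$.
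\end{proposition}

Let $f\coloneqq x^3+x-y^2$, and let $C\subseteq\bbP^2$ be the elliptic curve $f=0$, with its point at infinity $o$ as origin. For $t\in\bbC$ consider the surface
\[
S_t\coloneqq\{(x,y,w)\in\bbA^3\mid f(x,y)=tw\}.
\]
If $t\neq0$, it projects isomorphically onto the $(x,y)$-plane, whereas $S_0=(C\setminus\{o\})\times\bbA^1$. We will prove the analogue of the proposition for ten well-chosen points of $S_0$ and then let $t$ move away from $0$.

We write $[c]$ for the divisor of a point $c$; sums of points without brackets refer to the group law. The group $C\cong(\bbR/\bbZ)^2$ has infinite rank, so we can fix $\bbZ$-linearly independent points $c_1,\dots,c_{10}\in C$. We also fix a point $\eta\in C$ of order $2$ and set
\[
r\coloneqq\eta+c_1+\dots+c_{10}.
\]
Since $2r=2\sum c_i$, the points $o,r,c_1,\dots,c_{10}$ are distinct.

\begin{lemma}\label{lem:cover}
There exist a connected \'etale double cover $\pi\colon\widetilde C\to C$, with $\pi^{-1}(r)=\{q,q'\}$, rational functions $\varphi\neq\varphi'$ on $\widetilde C$, and numbers $w_1,\dots,w_{10}\in\bbC$ such that
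\[
\divi\varphi\geq-[q]-9\pi^*[o],\qquad \divi\varphi'\geq-[q']-9\pi^*[o],
\]
and $\varphi=\varphi'=w_i$ at both points of $\pi^{-1}(c_i)$.
\end{lemma}

\begin{proof}
The divisor $\Delta\coloneqq\sum[c_i]-[r]-9[o]$ has degree $0$, and its class has order exactly $2$. Thus $2\Delta$ is the divisor of a rational function which is not a square and has even order at every point. Adjoining a square root $\psi$ of this function defines a connected \'etale double cover $\pi$ with $\divi\psi=\pi^*\Delta$. In particular, $\psi$ has simple poles at $q$ and $q'$ and vanishes above each $c_i$.

By Riemann--Roch there is a rational function $\rho$ on $C$ with simple poles at $r$ and $o$ and no other poles. Regard it as a function on $\widetilde C$ and scale it so that $\varphi\coloneqq\rho+\psi$ is regular at $q'$. The covering involution fixes $\rho$ and negates $\psi$, so $\varphi'\coloneqq\rho-\psi$ is regular at $q$. These functions and $w_i\coloneqq\rho(c_i)$ have the required properties.
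\end{proof}

The role of the polynomials of degree at most $d$ is played by the vector space
\[
W\coloneqq\Bigl\{\,\sum_{j=0}^n a_jw^j\Bigm| a_j\in\bbC[x,y],\ \deg a_j\leq d-3j,\ \deg_xa_j\leq2\Bigr\}.
\]

\begin{lemma}\label{lem:special}
Under the assumptions of Proposition~\ref{prop:empty}, let $Q\in W$ be such that $Q|_{S_0}$ vanishes to order at least $m_i$ at $(c_i,w_i)$ for all $i$. Then $Q=0$.
\end{lemma}

\begin{proof}
View $Q=\sum a_jw^j$ as a polynomial $Q(w)$ whose coefficients are rational functions on $\widetilde C$. Define rational functions $g_0,\dots,g_n$ on $\widetilde C$ by the following identity in the variables $\lambda,\mu$:
\[
\sum_{j=0}^n a_j\,(\lambda\varphi+\mu\varphi')^j(\lambda+\mu)^{n-j}=\sum_{k=0}^n g_k\,\lambda^k\mu^{n-k}.
\]
For every $\lambda\in\bbC$ we then have
\begin{equation}\label{eq:pencil}
Q\bigl(\lambda\varphi+(1-\lambda)\varphi'\bigr)=\sum_{k=0}^n g_k\,\lambda^k(1-\lambda)^{n-k}.
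\end{equation}
We show that each $g_k$ is zero by comparing its poles and its zeros.

\emph{Poles.} The function $g_k$ is a linear combination of products $a_j\varphi^\alpha(\varphi')^\beta$ with $\alpha+\beta=j$, $\alpha\leq k$, and $\beta\leq n-k$. Hence its pole order is at most $k$ at $q$, at most $n-k$ at $q'$, and at most $3(d-3j)+9j=3d$ at each point above $o$. It has no other poles.

\emph{Zeros.} For each $\lambda\in\bbC$, the rational map $(\pi,\lambda\varphi+(1-\lambda)\varphi')\colon\widetilde C\dashrightarrow S_0$ is regular at both points above $c_i$ and sends them to $(c_i,w_i)$. The function \eqref{eq:pencil} is the pullback of $Q|_{S_0}$ along this map, so it vanishes to order at least $m_i$ at these points. The same holds for $g_k$: the polynomials $\lambda^k(1-\lambda)^{n-k}$ are linearly independent, so $g_k$ is a $\bbC$-linear combination of the functions \eqref{eq:pencil}.

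If $g_k\neq0$, we therefore have
\[
\divi g_k\geq Z\coloneqq\pi^*\Bigl(\sum m_i[c_i]-3d[o]\Bigr)-k[q]-(n-k)[q'].
\]
By \eqref{eq:bound}, $\deg Z=2\sum m_i-6d-n\geq0$. This forces $\deg Z=0$ and $\divi g_k=Z$. The norm of $g_k$ is then a function on $C$ with divisor $\pi_*Z=2\sum m_i[c_i]-6d[o]-n[r]$, so $2\sum m_ic_i=nr$ in the group $C$. Doubling this relation gives
\[
\sum(4m_i-2n)\,c_i=0 .
\]
Since the $c_i$ are independent, $2m_i=n$ for all $i$. But then $\deg Z=9n-6d\leq-3d<0$, a contradiction.

Thus all $g_k$ vanish. As $\varphi\neq\varphi'$, equation \eqref{eq:pencil} now provides infinitely many roots of $Q(w)$ in the field $\bbC(\widetilde C)$. Hence every $a_j$ vanishes on $C$, that is, $f$ divides $a_j$. Since $\deg_xa_j\leq2$, we get $a_j=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:empty}]
By semicontinuity it suffices to find one configuration of distinct points for which the conclusion holds. Write $c_i=(x_i,y_i)$. By independence of the $c_i$, the $x_i$ are distinct and the $y_i$ are nonzero. Near $(x,w,t)=(x_i,w_i,0)$ let $Y_i(x,w,t)$ be the holomorphic branch of $\sqrt{x^3+x-tw}$ with $Y_i(x_i,w_i,0)=y_i$. For small $t$, the graph $y=Y_i(x,w,t)$ is a chart of $S_t$ with coordinates $(x,w)$ around the point
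\[
s_i(t)\coloneqq\bigl(x_i,Y_i(x_i,w_i,t),w_i\bigr).
\]
Let $J_t$ be the linear map on $W$ which records, for all $i$, the Taylor coefficients of order less than $m_i$ of $Q|_{S_t}$ at $s_i(t)$ in these coordinates. Its matrix depends continuously on $t$, and $J_0$ is injective by Lemma~\ref{lem:special}. So we can fix $t\neq0$ such that $J_t$ is injective. Let $p_i$ be the image of $s_i(t)$ under the projection $S_t\cong\bbA^2$.

Suppose that $P\in\bbC[x,y]$ has degree at most $d$ and vanishes to order at least $m_i$ at each $p_i$. The polynomial $f$ is monic of degree $3$ in $x$ and has total degree $3$, so repeated division by $f$ gives $P=\sum_{j=0}^na_jf^j$ with $\deg a_j\leq d-3j$ and $\deg_xa_j\leq2$. Then $Q\coloneqq\sum t^ja_jw^j$ lies in $W$ and agrees with $P$ on $S_t$. Hence $J_t(Q)=0$, which gives $Q=0$ and $P=0$.
\end{proof}

\section{A Criterion for Non-Fullness}

Let $L_1,\dots,L_s$ be line bundles on $X$ such that
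\begin{equation}\label{eq:nohom}
\Hom(L_a,L_b)=0\quad\text{for all }a\neq b .
\end{equation}
Since $\Hom(L_a,L_a)=\bbC$, every nonzero morphism between two of them is an isomorphism. Let $\mcB$ be the class of coherent sheaves, including $0$, which have a finite filtration with each quotient isomorphic to some $L_a$. This class is closed under extensions and consists of locally free sheaves.

\begin{lemma}[{cf.\ \cite[\S1.2]{Rin}}]\label{lem:ringel}
If $u\colon A\to B$ is a morphism of sheaves with $A,B\in\mcB$, then $\ker u$ and $\coker u$ belong to $\mcB$.
\end{lemma}

\begin{proof}
We first show that a nonzero morphism $u\colon L_a\to B$ is injective with cokernel in $\mcB$, by induction on the length of a filtration of $B$. Let $0\to B'\to B\to L_b\to0$ be the last step of the filtration. If the composite $L_a\to L_b$ is nonzero, it is an isomorphism, so $u$ is injective with cokernel isomorphic to $B'$. Otherwise $u$ maps into $B'$. By induction $u$ is injective and $B'/u(L_a)\in\mcB$, and $\coker u$ is an extension of $L_b$ by this sheaf.

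For the general case we use induction on the length of a filtration of $A$, the case $A=0$ being clear. Let $L_a\subseteq A$ be its first step. By the previous paragraph, $u|_{L_a}$ is zero or injective, and in both cases $B/u(L_a)\in\mcB$. The induction hypothesis therefore applies to the induced map $\bar u\colon A/L_a\to B/u(L_a)$. By the snake lemma, $\coker u\cong\coker\bar u$, and $\ker u$ is an extension of $\ker\bar u$ by $\ker(u|_{L_a})$, which is $L_a$ or $0$.
\end{proof}

\begin{proposition}\label{prop:notfull}
If the line bundles $L_1,\dots,L_s$ satisfy \eqref{eq:nohom}, then every object of $\langle L_1,\dots,L_s\rangle$ has locally free cohomology sheaves. In particular, this subcategory does not contain the structure sheaf of any point, so it is not all of $\sfD^b(X)$.
\end{proposition}

\begin{proof}
For a morphism $v$ in $\sfD^b(X)$, the long exact sequence of cohomology sheaves breaks up into
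\[
0\to\coker\mcH^k(v)\to\mcH^k(\operatorname{Cone}v)\to\ker\mcH^{k+1}(v)\to0 .
\]
By Lemma~\ref{lem:ringel}, the objects whose cohomology sheaves all lie in $\mcB$ thus form a triangulated subcategory. It contains each $L_a$, and hence it contains $\langle L_1,\dots,L_s\rangle$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}

Denote the line bundles in \eqref{eq:collection} by $L_1,\dots,L_{13}$. For $a<b$ write $L_a\otimes L_b^{-1}=\mcO_X(D)$ with $D=dH-\sum m_iE_i$, so that
\[
\Ext^k(L_b,L_a)=H^k(X,\mcO_X(D))\qquad\text{and}\qquad\Hom(L_a,L_b)=H^0(X,\mcO_X(-D)).
\]
As $K_X=-3H+\sum E_i$, we have $K_X\cdot D=\sum m_i-3d$, so \eqref{eq:bound} reads $2K_X\cdot D\geq\lfloor d/3\rfloor$. The table lists all divisors $D$ that occur. Multiplicities are given up to order, and exponents denote repetition.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
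D & d & (m_1,\dots,m_{10}) & D^2 & K_X\cdot D & \lfloor d/3\rfloor\\ \hline
D_i-D_j & 0 & (1,-1,0^8) & -2 & 0 & 0\\
-D_i & 6 & (1,2^9) & -1 & 1 & 2\\
D_i-F & 13 & (5,4^9) & 0 & 2 & 4\\
-F & 19 & (6^{10}) & 1 & 3 & 6\\
D_i-2F & 32 & (11,10^9) & 3 & 5 & 10\\
-2F & 38 & (12^{10}) & 4 & 6 & 12
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first row $h^0(D)=h^0(-D)=0$, because an effective divisor with $d=0$ is a nonnegative combination of the $E_i$, and these are linearly independent in $\Pic(X)$. In the other rows $h^0(-D)=0$, because $H$ is nef and $d>0$. These rows also satisfy $2K_X\cdot D=\lfloor d/3\rfloor$, so Proposition~\ref{prop:empty} gives $h^0(D)=0$. As there are only finitely many $D$, this holds for all of them simultaneously when the points are general.

In every row $H\cdot(K_X-D)=-3-d<0$, so $h^2(D)=h^0(K_X-D)=0$ by Serre duality. By Riemann--Roch and the table, $\chi(D)=1+\frac12(D^2-K_X\cdot D)=0$, and thus $h^1(D)=0$ as well. Since moreover $\Ext^\bullet(L_a,L_a)=H^\bullet(X,\mcO_X)=\bbC$, the collection \eqref{eq:collection} is exceptional. It has $13$ members, so it has maximal length by Section~\ref{sec:exc}.

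Finally, the vanishing of $h^0(D)$ and $h^0(-D)$ for all $D$ in the table is exactly condition \eqref{eq:nohom}. By Proposition~\ref{prop:notfull}, the collection is not full.
\end{proof}

\begin{corollary}[Krah]
The orthogonal complement $\mcA=\langle L_1,\dots,L_{13}\rangle^\perp\subseteq\sfD^b(X)$ is a phantom.
\end{corollary}

\begin{proof}
The admissible subcategory $\mcA$ is nonzero because the collection is not full. By \eqref{eq:K0}, the group $\sfK_0(\mcA)$ is a direct summand of $\bbZ^{13}$ of rank $0$, so it vanishes.
\end{proof}

\end{document}
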